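\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\Ec{{\mathcal E}}
\def\Bc{{\mathcal B}}
\def\ini{{\rm in}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Example}[Theorem]{Example}

\begin{document}
\title{Toric ideals of smooth polytopes cut from nested configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 13P10, Secondary: 52B20, 14M25, 05D10}

\begin{abstract}
For every $t$ we construct a smooth normal lattice polytope for which no polynomial height function of degree at most $t$ gives a quadratic monomial initial ideal. This remains true after adding an arbitrary function of the lattice distance to each facet. In particular, there is a smooth normal polytope none of whose Delaunay triangulations is quadratic. Sturmfels' question on quadratic Gr\"obner bases for arbitrary height functions is not settled here.
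\end{abstract}

\maketitle

\section*{Introduction}

Much of the work on Gr\"obner bases of toric ideals is motivated by the case of smooth polytopes. Sturmfels conjectured that the toric ideal of a smooth normal polytope is generated by quadrics, and suggested that it might even have a quadratic Gr\"obner basis \cite[Conjecture 2.9 ff.]{Stu97}. We show that a large class of height functions cannot produce such a basis in general.

Let $P$ be a lattice polytope and let $A$ be its set of lattice points. We call $P$ {\em smooth} if the primitive edge vectors at each vertex form a lattice basis. We call $P$ {\em normal} if each lattice point of $kP$ is a sum of $k$ points of $A$, for all $k\ge1$. Fix a field $K$. The {\em toric ideal} $I_P\subset K[X_x : x\in A]$ is spanned by the binomials
$$
X_{x_1}\cdots X_{x_k}-X_{y_1}\cdots X_{y_k},\qquad x_1+\cdots+x_k=y_1+\cdots+y_k .
$$
The monomials with a given degree and a given sum form a {\em fiber}. A {\em height function} $h:A\to\RR$ assigns to $X_{x_1}\cdots X_{x_k}$ the weight $\sum_i h(x_i)$, and $\ini_h(I_P)$ is generated by the heaviest parts of the elements of $I_P$. If $\ini_h(I_P)$ is a monomial ideal, then each fiber has a unique lightest monomial, and this is its only monomial outside $\ini_h(I_P)$. We call that monomial {\em standard}. A triangulation is {\em quadratic} if it is regular, unimodular and flag. One has
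\begin{center}
$h$ induces a quadratic triangulation of $P$\\
$\Longrightarrow$ $\ini_h(I_P)$ is generated by quadratic monomials\\
$\Longrightarrow$ $I_P$ has a quadratic Gr\"obner basis.
\end{center}
See \cite[Chapter 8]{Stu} and \cite{HPPS}.

Quadratic triangulations are known for smooth $3\times3$ transportation polytopes \cite{HP} and for smooth reflexive polytopes of dimension at most nine \cite{CP}. Their existence for all smooth polytopes is open \cite{HH}. The closest negative result that we know is due to Corey and Payne \cite[Proposition 4.1]{CP}. They show that two smooth transportation polytopes have no flag unimodular triangulation refining their subdivision by lattice hyperplanes parallel to the facets. For matroid polytopes, which need not be smooth, quadratic Gr\"obner bases can fail to exist \cite{BCLLM, DFMR}.

Write $d_F(x)$ for the lattice distance from $x$ to a facet $F$. We say that a height function is {\em elementary of degree $t$} if it has the form
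$$
h(x)=p(x)+\sum_F \varphi_F(d_F(x)),
$$
where $p$ is a real polynomial of degree at most $t$ and the $\varphi_F$ are arbitrary functions of one variable.

\begin{Example}
{\em
Positive definite quadratic forms, which induce the Delaunay subdivisions of $P$, are elementary of degree $2$. So are the potentials $\sum_F d_F^2$, $\sum_F d_F\log d_F$ and $\sum_F\log (d_F!)$, with any quadratic form added to break ties.
}
\end{Example}

Our main result is the following.

\begin{Theorem}
\label{main}
For all integers $t\ge1$ and $k\ge0$ there is a smooth normal lattice polytope $P$ with the following property. Let $h$ agree with an elementary height function of degree $t$ at all but at most $k$ lattice points. If $\ini_h(I_P)$ is a monomial ideal, then it has a minimal generator of degree three.
\end{Theorem}

In Section 1 we construct smooth normal polytopes by cutting disjoint faces off a product of dilated simplices. A single cut yields a nested configuration, which has a quadratic Gr\"obner basis by a theorem of Ohsugi and Hibi \cite{OH}.

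In Section 2 we show that a monomial order which is homogeneous in the sense of Ramsey theory is spoiled by one suitable cut.

In Section 3 we choose many cuts at random, so that every elementary height function is spoiled by one of them. This proves Theorem \ref{main}.

In Section 4 we state what is proved and what remains open.

\section{Smoothness and normality of the polytopes}

Fix $r,n\ge2$, write $[n]=\{1,\ldots,n\}$, and let
$$
Q=\Big\{x\in\RR_{\ge0}^{r\times n}\ \Big|\ \sum_{a=1}^n x_{sa}=2 \mbox{ for } 1\le s\le r\Big\}.
$$
We regard a lattice point of $Q$ as a multiset of {\em entries} $(s,a)$, with two entries in each row $s$.

A {\em box} is a tuple $E=(E_1,\ldots,E_r)$ of nonempty proper subsets of $[n]$. The number of entries of $x$ outside $E$ is
$$
\tau_E(x)=\sum_{s=1}^r\sum_{a\notin E_s}x_{sa}.
$$
A family $\Ec$ of boxes is {\em separated} if any two of its members $E,E'$ satisfy $E_s\cap E'_s=\emptyset$ for at least two values of $s$. In that case
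\begin{equation}
\label{four}
\tau_E(x)+\tau_{E'}(x)\ge4\qquad (x\in Q,\ E\ne E').
\end{equation}
For a separated family we set
$$
P_\Ec=\{x\in Q\mid \tau_E(x)\ge1 \mbox{ for all }E\in\Ec\}.
$$
Thus $P_\Ec$ arises from $Q$ by chiseling disjoint faces in the sense of \cite{Bruns}. Its toric variety is a blow-up of $({\mathbb P}^{n-1})^r$ along disjoint invariant subvarieties.

\begin{Proposition}
\label{smooth}
If $\Ec$ is separated, then $P_\Ec$ is a smooth normal lattice polytope.
\end{Proposition}

\begin{proof}
By (\ref{four}), a vertex $w$ of $P_\Ec$ lies on at most one hyperplane $\tau_E=1$. If it lies on none, then it is a vertex of $Q$, and $P_\Ec$ is smooth there.

Suppose that $\tau_E(w)=1$. The function $\tau_E$ is even at the vertices of $Q$ and changes by at most $2$ along an edge. Hence $w$ is the midpoint of an edge of $Q$ having an endpoint $v$ with $\tau_E(v)=0$. The coordinates $x_{sa}$ that vanish at $v$ form a system of lattice coordinates $y_1,\ldots,y_d$. In these coordinates $\tau_E=\sum_{i\in I}y_i$ for some set $I$, and $w$ is the $j$-th unit vector for some $j\in I$. The inequalities that are tight at $w$ are $\tau_E\ge1$ and $y_i\ge0$ for $i\ne j$. Their normals form a lattice basis. Thus $P_\Ec$ is a smooth lattice polytope.

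Let $z$ be a lattice point of $kP_\Ec$. Write $z$ as a sum of $k$ lattice points of $Q$, with as few summands outside $P_\Ec$ as possible. Suppose that a summand $x$ has $\tau_E(x)=0$. Since $\tau_E(z)\ge k$, another summand $y$ has $\tau_E(y)\ge2$.

By (\ref{four}) there is at most one box $E'\in\Ec$ with $\tau_{E'}(y)\le1$. If there is one, then $\tau_E(y)\ge3$, and we choose an entry $b$ of $y$ outside $E$ and inside $E'$. Otherwise let $b$ be any entry of $y$ outside $E$. Exchange $b$ with an entry of $x$ in the same row, obtaining $x'$ and $y'$.

Then $\tau_E(x')=1$, so $x'\in P_\Ec$ by (\ref{four}). The exchange does not decrease $\tau_{E'}(y)$. For every other box of $\Ec$, the value at $y$ is at least $2$ and drops by at most one. Hence $y'\in P_\Ec$ whenever $y\in P_\Ec$. This contradicts the choice of the decomposition.
\end{proof}

A single cut never destroys the existence of a quadratic Gr\"obner basis.

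\begin{Proposition}
\label{single}
For every box $E$, the toric ideal of $P_{\{E\}}$ has a squarefree quadratic initial ideal.
\end{Proposition}

\begin{proof}
Let
$$
A_0=\Big\{\prod_{s=1}^r t_s^{y_s}t_{r+s}^{2-y_s}\ \Big|\ 0\ne y\in\{0,1,2\}^r\Big\}.
$$
Its polytope is given by $0\le y_s\le2$ and $\sum_s y_s\ge1$. In the coordinates $y_1+\cdots+y_s$ it is cut out by roots of type $A$, so it has a quadratic triangulation \cite[Theorem 3.3]{HPPS}.

Let $B_s$ and $B_{r+s}$ be sets of variables indexed by $[n]\setminus E_s$ and by $E_s$, respectively. The lattice points of $P_{\{E\}}$ form the nested configuration $A_0(B_1,\ldots,B_{2r})$. By \cite[Theorem 2.5]{OH}, substituting sets of variables in this way preserves the existence of a squarefree quadratic initial ideal.
\end{proof}

\section{Gr\"obner bases and homogeneous grids}

Fix a monomial order $<$ on the polynomial ring whose variables $X_x$ are indexed by all lattice points of $Q$.

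A {\em $j$-grid} is a tuple $G=(G_1,\ldots,G_r)$ of $j$-element subsets of $[n]$. We identify it with its set of entries. A $2$-grid is the same as a $0/1$ point of $Q$, and in this section we simply call it a {\em point}. A {\em splitting} of a $4$-grid is a partition of it into two points. A {\em triple} of a $6$-grid is a partition of it into three points. We compare splittings, and likewise triples, by comparing their monomials with respect to $<$.

Each $4$-grid $Z$ has a smallest splitting. Call one of its two points {\em first} and the other {\em second}, say so that the first contains $\min Z_1$. Let $\pi_s\subset\{1,2,3,4\}$ be the set of positions that the first point occupies in $Z_s$. We call $\pi=(\pi_1,\ldots,\pi_r)$ the {\em color} of $Z$. A $6$-grid is {\em homogeneous} if all $4$-grids contained in it have the same color.

Let $T$ be a set of four entries of a $6$-grid $G$. A splitting or a triple is {\em admissible} if each of its points meets $T$. An admissible triple of $G$ is {\em stable} if any two of its points form the smallest admissible splitting of their union. We call $(G,T)$ an {\em obstruction} for $<$ if $G$ has two different stable triples.

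\begin{Lemma}
\label{key}
For each homogeneous $6$-grid $G$ there is a set $T$, depending only on $G$ and its color, such that $(G,T)$ is an obstruction.
\end{Lemma}

\begin{proof}
Let $\pi$ be the common color. Call the $2r$ entries $\min G_s$ and $\max G_s$ {\em extreme}. An extreme entry is still extreme in each $4$-grid $Z\subset G$ containing it. Whether it belongs to the first or the second point of the smallest splitting of $Z$ therefore depends only on $\pi$. Accordingly we call the entry itself first or second.

We use the following fact repeatedly. Let $\{x,y,z\}$ be the smallest member of a family $\Bc$ of triples. Then $\{x,y\}$ is the smallest among the splittings $\{x',y'\}$ of $x\cup y$ with $\{x',y',z\}\in\Bc$.

\bigskip

\noindent
{\bf Case 1.} There are two first entries $a,b$ and two second entries $c,d$.

Put $T=\{a,b,c,d\}$. Let $\Bc$ be the family of triples $\{x,y,z\}$ with $a,b\in x$, $c\in y$ and $d\in z$. It is nonempty. Take its smallest member.

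The smallest splitting of $x\cup y$ puts $a,b$ into one point and $c$ into the other. Using it in place of $\{x,y\}$ gives a member of $\Bc$, so it equals $\{x,y\}$. The same holds for $\{x,z\}$. An admissible splitting of $y\cup z$ separates $c$ from $d$, and so it also gives a member of $\Bc$. Hence $\{x,y,z\}$ is stable.

Exchanging the roles of $\{a,b\}$ and $\{c,d\}$ gives a stable triple in which $a$ and $b$ are separated. Thus $(G,T)$ is an obstruction.

\bigskip

\noindent
{\bf Case 2.} There is at most one first entry, or at most one second entry.

Since $r\ge2$, some row $s$ has both of its extreme entries in the same class. After exchanging the words first and second if necessary, we have $\pi_s=\{1,4\}$. Write $G_s=\{g_1<\cdots<g_6\}$, and let $T$ consist of the entries $g_1,g_3,g_4,g_6$ of this row.

First take the smallest triple $\{x,y,z\}$ with $g_1,g_6\in x$, $g_3\in y$ and $g_4\in z$. The smallest splitting of $x\cup y$ puts $g_1,g_6$ into one point and $g_3$ into the other, and similarly for $x\cup z$. As in Case 1, this triple is stable.

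Next take the smallest triple $\{u,v,w\}$ subject only to $g_1\in v$ and $g_6\in w$. Every splitting of $u\cup v$ gives another triple of this kind. So $\{u,v\}$ is the smallest splitting of $u\cup v$, and $v$ is its first point because it contains $g_1$. Hence, in row $s$, both entries of $u$ lie between the two entries of $v$. In the same way they lie between the two entries of $w$. This forces
$$
u_s=\{g_3,g_4\},\qquad v_s=\{g_1,g_5\},\qquad w_s=\{g_2,g_6\}.
$$
In particular $\{u,v,w\}$ is admissible. Every admissible splitting of $v\cup w$ separates $g_1$ from $g_6$, so $\{v,w\}$ is the smallest of them. Thus $\{u,v,w\}$ is a second stable triple.
\end{proof}

The next remark is what allows arbitrary functions of the facet distances.

\begin{Lemma}
\label{neutral}
Let $x,y$ be two points of an admissible triple. Then the unordered pair $\{|x'\cap T|,|y'\cap T|\}$ is the same for all admissible splittings $\{x',y'\}$ of $x\cup y$.
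\end{Lemma}

\begin{proof}
The set $x\cup y$ contains two or three of the four elements of $T$. An admissible splitting divides them as $1+1$ or as $1+2$, respectively.
\end{proof}

\section{Toric ideals of smooth polytopes with many cuts}

Fix $t\ge1$ and put $r=t+2$. All implied constants below depend only on $t$.

Fix a monomial order $<_0$ on the variables of Section 2. For a polynomial $q$ on $\RR^{r\times n}$, let $<_q$ compare monomials first by degree, then by $q$-weight, and finally by $<_0$.

We use the product Ramsey theorem \cite[Section 5.1]{GRS} in the following form. There is an integer $N=N(r)$ such that, for every coloring of the $4$-grids with at most $6^r$ colors, each $N$-grid contains a $6$-grid all of whose $4$-subgrids have the same color. The next proof combines this with the standard method of random choice followed by deletion \cite{AS}.

\begin{Proposition}
\label{random}
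There is $\delta>0$ such that, for all large $n$, there is a family of pairs $(G^i,T^i)$, where $G^i$ is a $6$-grid and $T^i$ is a set of four of its entries, with the following properties.
\begin{enumerate}
\item[(a)] For $i\ne j$, the grids $G^i$ and $G^j$ have at most $t$ entries in common.
\item[(b)] For every polynomial $q$ of degree at most $t$, at least $\delta n^{t+1/2}$ of the pairs are obstructions for $<_q$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Choose $m=\lceil n^{t+1/2}\rceil$ pairs $(G,T)$ independently and uniformly at random.

\bigskip

\noindent
{\bf Claim 1.} The orders $<_q$ with $\deg q\le t$ induce at most $\exp(O(n^t\log n))$ colorings of the $4$-grids.

The coloring is determined by the signs of the linear forms
$$
q\longmapsto q(x)+q(y)-q(x')-q(y'),
$$
where $x,y,x',y'$ are lattice points of $Q$. There are at most $M=n^{8r}$ such forms, on a space of dimension $D=\binom{rn+t}{t}=O(n^t)$. An arrangement of $M$ hyperplanes in $\RR^D$ has at most $\sum_{i\le D}2^i\binom Mi\le(2M+1)^D$ faces. This proves the claim.

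\bigskip

\noindent
{\bf Claim 2.} Put $\varepsilon=\binom N6^{-r}\binom{6r}{4}^{-1}$. With probability tending to one, for every $q$ of degree at most $t$, at least $\varepsilon m/2$ of the chosen pairs are obstructions for $<_q$.

Fix one of the colorings of Claim 1. A uniform $6$-grid can be obtained by choosing a uniform $N$-grid and then a uniform $6$-grid inside it. So it is homogeneous with probability at least $\binom N6^{-r}$. Hence, with probability at least $\varepsilon$, a random pair $(G,T)$ has $G$ homogeneous and $T$ equal to the set given by Lemma \ref{key}. Such a pair is an obstruction for every order inducing this coloring.

By Chernoff's inequality, the probability of getting fewer than $\varepsilon m/2$ such pairs is at most $\exp(-\varepsilon m/8)$. Since $n^t\log n=o(m)$, the claim follows from Claim 1 and the union bound.

\bigskip

Two random $6$-grids share at least $t+1$ entries with probability at most $\binom{6r}{t+1}(6/n)^{t+1}$. The expected number of pairs of indices for which this happens is therefore $O(m^2n^{-t-1})=O(n^t)=o(m)$. By Markov's inequality, with probability tending to one there are at most $\varepsilon m/4$ of them. Delete one index from each such pair. The remaining family satisfies (a), and it satisfies (b) with $\delta=\varepsilon/4$.
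\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $n$ so large that Proposition \ref{random} applies and $\delta n^{t+1/2}>k$. Let $E^i=G^i\setminus T^i$. Each row of $E^i$ has at least two entries, so $E^i$ is a box. By (a), two of these boxes meet in at most $t=r-2$ rows. Thus the family $\Ec=\{E^i\}$ is separated, and $P=P_\Ec$ is smooth and normal by Proposition \ref{smooth}. Write $\tau_i=\tau_{E^i}$.

Every facet of $P$ is defined by $x_{sa}=0$ or by $\tau_i=1$. So an elementary height function of degree $t$ has the form
$$
h_0(x)=p(x)+\sum_{s,a}\varphi_{sa}(x_{sa})+\sum_j\varphi_j(\tau_j(x)).
$$
Let $\psi_j$ be the polynomial in one variable, of degree at most $t$, that agrees with $\varphi_j$ at $2r-t,\ldots,2r$. Let $\lambda_{sa}$ be the affine function that agrees with $\varphi_{sa}$ at $0$ and $1$. Then
$$
q(x)=p(x)+\sum_{s,a}\lambda_{sa}(x_{sa})+\sum_j\psi_j(\tau_j(x))
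$$
is a polynomial of degree at most $t$.

Let $x$ be a $0/1$ point of $Q$ contained in $G^i$. Then $\tau_i(x)=|x\cap T^i|$. By (a) we have $\tau_j(x)\ge2r-t$ for all $j\ne i$. Hence $x\in P$ if and only if $x$ meets $T^i$, and in that case
\begin{equation}
\label{local}
h_0(x)=q(x)+(\varphi_i-\psi_i)(|x\cap T^i|).
\end{equation}

Now let $h$ agree with $h_0$ at all but at most $k$ lattice points, and suppose that $\ini_h(I_P)$ is a monomial ideal. By (a), no $0/1$ point of $Q$ lies in two of the grids. By (b), we can therefore choose $i$ such that $(G^i,T^i)$ is an obstruction for $<_q$ and $h=h_0$ at all points of $P$ contained in $G^i$.

Let $x,y$ be two points of a stable triple of $G^i$. The fiber of $X_xX_y$ for $P$ consists exactly of the admissible splittings of $x\cup y$. On this fiber the $h$-weight and the $q$-weight differ by a constant, by (\ref{local}) and Lemma \ref{neutral}. Since $\{x,y\}$ is the smallest admissible splitting for $<_q$, the monomial $X_xX_y$ has least $h$-weight in its fiber. It is therefore standard.

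The two stable triples thus give two different cubic monomials in one fiber, all of whose quadratic divisors are standard. At most one of the two is standard. The other is a minimal generator of $\ini_h(I_P)$.
\end{proof}

\begin{Corollary}
There is a smooth normal lattice polytope such that no quadratic form induces a quadratic triangulation of it. In particular, for every Euclidean metric, its Delaunay subdivision is not a quadratic triangulation.
\end{Corollary}

\begin{proof}
Apply Theorem \ref{main} with $t=2$ and $k=0$.
\end{proof}

\section{Observation}

Let $P_\Ec$ be the polytope constructed in Section 3, with $r=t+2$. We have shown the following.
\begin{enumerate}
\item
$P_\Ec$ is smooth and normal.
\item
Each of its cuts, taken alone, gives a polytope whose toric ideal has a squarefree quadratic initial ideal.
\item
No elementary height function of degree $r-2$ gives a quadratic monomial initial ideal of $I_{P_\Ec}$. This persists after fewer than $\delta n^{t+1/2}$ heights are changed arbitrarily.
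\end{enumerate}
The proof of (3) uses only the heights of lattice points at distance at most one from a new facet.

For a lattice point $x$ of $Q$, the polynomial $y\mapsto\prod_{s,a}\binom{y_{sa}}{x_{sa}}$ is the indicator function of $x$ on the lattice points of $Q$. So every height function on $P_\Ec$ is a polynomial of degree at most $2r$. Theorem \ref{main} reaches degree $r-2$, and thus falls short of a counterexample to the existence of quadratic Gr\"obner bases. We do not know whether $I_{P_\Ec}$ has one for some other monomial order.

\end{document}
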